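# The log-concave Bernstein theorem in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klartag and Lehec characterized the Laplace transforms of log-concave measures on the half-line by the log-concavity of their alternating Taylor coefficients. We extend their theorem to every dimension, including measures supported on lower-dimensional sets. The direct analogue of their condition is false in dimension two. The correct condition is that a discrete Hessian of the coefficients, with explicit weights, be positive semidefinite. Its diagonal weights cannot be lowered. Necessity is a sharp multivariate form of the Berwald–Borell inequality, and it improves the Brascamp–Lieb covariance bound for monomial weights. We also obtain a characterization of $\kappa$-concave measures for every $\kappa>0$.

## 1. Introduction

Write $\mathbb R_+=[0,\infty)$, $P=(0,\infty)^d$, $\mathbb N=\{0,1,2,\dots\}$ and $\mathbf 1=(1,\dots,1)$. We use multi-index notation, with $0^0=1$. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite.

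A finite Borel measure $\mu$ on $\mathbb R^d$ is *log-concave* if
$$\mu(\lambda A+(1-\lambda)B)\ge\mu(A)^\lambda\mu(B)^{1-\lambda}$$
for all compact $A,B$ and $0<\lambda<1$. A nonzero measure is log-concave exactly when it has a log-concave density on the affine hull of its support [5, 10].

Let $\varphi$ be continuous on $\mathbb R_+^d$ and smooth on $P$. Its alternating Taylor coefficients are
$$a_t(\alpha)=\frac{(-1)^{|\alpha|}\partial^\alpha\varphi(t)}{\alpha!}\qquad(t\in P,\ \alpha\in\mathbb N^d).$$

### Previous results

The Bernstein–Hausdorff–Widder–Choquet theorem (see [11]) says that all the $a_t(\alpha)$ are nonnegative if and only if
$$\varphi(t)=\int e^{-t\cdot x}\,d\mu(x)\tag{1}$$
for a finite nonnegative measure $\mu$ on $\mathbb R_+^d$. This measure is unique.

For $d=1$, Klartag and Lehec [9, Theorem 1.1] proved that $\mu$ is log-concave if and only if
$$a_t(n+1)^2\ge a_t(n)\,a_t(n+2)\qquad\text{for all }t>0,\ n\in\mathbb N.\tag{2}$$
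They also require the sequence to have no internal zeros, which is automatic under (1). The necessity of (2) is the Berwald–Borell inequality [3, 4]. They showed in addition that the difference of the two sides of (2) is completely monotone in $t$ [9, Theorem 1.5].

To our knowledge, theirs is the best known result of this kind, and no counterpart was known for $d\ge2$. The closest multivariate moment inequality that we know is the Brascamp–Lieb bound (5) below.

### New results

Define $d\times d$ matrices by
$$H_t(\alpha)_{ij}=a_t(\alpha+e_i)\,a_t(\alpha+e_j)-a_t(\alpha)\,a_t(\alpha+e_i+e_j),$$
$$M_t(\alpha)_{ij}=\big(\sqrt{\alpha_i\alpha_j}+2\delta_{ij}\big)\,H_t(\alpha)_{ij}.\tag{3}$$

**Theorem 1.** *Let $d\ge1$, and let $\varphi$ be continuous on $\mathbb R_+^d$ and smooth on $P$. The following are equivalent.*

1. *$\varphi$ is the Laplace transform of a finite log-concave measure on $\mathbb R_+^d$.*
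2. *$a_t(\alpha)\ge0$ and $M_t(\alpha)\succeq0$ for all $t\in P$ and $\alpha\in\mathbb N^d$.*
3. *$a_t(\alpha)\ge0$ and $(-1)^{|\beta|}\partial_t^\beta M_t(\alpha)\succeq0$ for all $t\in P$ and $\alpha,\beta\in\mathbb N^d$.*

For $d=1$, the condition $M_t(n)\succeq0$ is exactly (2). So the Klartag–Lehec theorem is the one-dimensional case of Theorem 1. After a linear change of variables, Theorem 1 applies to measures on any closed convex cone containing no line.

We prove stronger forms of both directions. The first allows real exponents.

**Theorem 2.** *Let $\mu$ be a finite log-concave measure on $\mathbb R_+^d$ with $\mu(P)>0$, and let $\alpha\in P$. Let $m$ and $C$ be the mean and covariance matrix of the probability measure proportional to $x^\alpha\,d\mu(x)$. Then*
$$C\preceq\operatorname{diag}\Big(\frac{m_i^2-C_{ii}}{\alpha_i}\Big).\tag{4}$$

The Hessian of $-\log x^\alpha$ is $\operatorname{diag}(\alpha_i/x_i^2)$. In the same setting, the Brascamp–Lieb inequality [6] therefore gives
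$$C\preceq\operatorname{diag}\Big(\frac{m_i^2+C_{ii}}{\alpha_i}\Big).\tag{5}$$
Theorem 2 reverses the sign of the variance term. This makes the inequality an equality for products of exponential measures. It also makes it strong enough to characterize log-concavity, which (5) does not do (Section 6).

For the converse, a sparse set of indices suffices.

**Theorem 3.** *Let $\mu$ be a finite measure on $\mathbb R_+^d$ that is not concentrated on an affine hyperplane, and let $\varphi$ be given by (1). Let $\mathcal N\subset\mathbb N$ be an infinite set containing $0$. If $M_t(n\mathbf 1)\succeq0$ for all $n\in\mathcal N$ and $t\in P$, then $\mu$ has a log-concave density.*

Even for $d=1$, this hypothesis is weaker than the one in [9].

For $0<\kappa<\infty$, a measure is *$\kappa$-concave* if
$$\mu(\lambda A+(1-\lambda)B)^\kappa\ge\lambda\mu(A)^\kappa+(1-\lambda)\mu(B)^\kappa$$
for all compact $A,B$ of positive measure and $0<\lambda<1$.

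**Corollary 4.** *Let $\mu$ be a finite measure on $\mathbb R_+^d$ and let $0<\kappa<\infty$. Then $\mu$ is $\kappa$-concave if and only if all the matrices (3), formed in $d+1$ variables from the function*
$$S(t_0,t)=\int(1+t_0+t\cdot x)^{-1-1/\kappa}\,d\mu(x),$$
*are positive semidefinite.*

For $\kappa=1/d$, this characterizes the uniform measures on convex bodies among the measures not concentrated on a hyperplane.

### Methods and credit

To prove necessity, we condition two independent copies of $\mu$ on their sum. This device appears for sequences in Walkup [12] and in [9, Section 3]. We then decompose the resulting weight into boxes, as in the peakedness arguments of Anderson [1] and Kanter [8]. Barthe and Klartag [2] used peakedness to prove covariance bounds with a dimension-dependent factor. Our sharp bound comes from translating each box at a velocity that depends on its side lengths.

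For sufficiency we use Post–Widder inversion, as does [9]. The log-linear interpolation of the coefficients used there is not available, because the coefficients need not be jointly log-concave. We replace it by a differential inequality and a concave-envelope argument.

We use the following standard facts [5, 10]. Marginals of log-concave functions are log-concave (Prékopa's theorem). Affine images and convolutions of log-concave measures are log-concave. Finite log-concave measures have moments of all orders.

## 2. The matrices in terms of moments

For $\alpha,x,y\in\mathbb R_+^d$ define the symmetric matrix
$$K^\alpha(x,y)_{ij}=\delta_{ij}\Big(x_iy_i-\tfrac12(x_i-y_i)^2\Big)-\tfrac12\sqrt{\alpha_i\alpha_j}\,(x_i-y_i)(x_j-y_j).$$
If $X,Y$ are independent and identically distributed, with mean $m$ and covariance $C$, then
$$\mathbb E\,K^\alpha(X,Y)=\operatorname{diag}(m_i^2-C_{ii})-\big[\sqrt{\alpha_i\alpha_j}\,C_{ij}\big]_{i,j}.\tag{6}$$
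For $\alpha\in P$, this matrix is positive semidefinite if and only if (4) holds.

**Lemma 5.** *Let $\varphi$ be given by (1) for a finite measure $\mu$. For $\alpha\in\mathbb N^d$ and $t\in P$,*
$$(\alpha+e_i)!\,(\alpha+e_j)!\;M_t(\alpha)_{ij}=\iint K^\alpha(x,y)_{ij}\,x^\alpha y^\alpha e^{-t\cdot(x+y)}\,d\mu(x)\,d\mu(y).\tag{7}$$

*Proof.* Put $Z_\alpha=\int x^\alpha e^{-t\cdot x}d\mu=\alpha!\,a_t(\alpha)$. For $i\ne j$, the right side of (7) is
$$\sqrt{\alpha_i\alpha_j}\,\big(Z_{\alpha+e_i}Z_{\alpha+e_j}-Z_\alpha Z_{\alpha+e_i+e_j}\big),$$
and $\alpha!\,(\alpha+e_i+e_j)!=(\alpha+e_i)!\,(\alpha+e_j)!$. For $i=j$, it is
$$(\alpha_i+2)Z_{\alpha+e_i}^2-(\alpha_i+1)Z_\alpha Z_{\alpha+2e_i},$$
and $(\alpha_i+1)\,\alpha!\,(\alpha+2e_i)!=(\alpha_i+2)\big((\alpha+e_i)!\big)^2$. ∎

## 3. Necessity

**Lemma 6.** *Let $g$ be a smooth, positive, even, log-concave function on $\mathbb R^d$. Let $s,\alpha\in P$ and put $w(u)=\prod_i(s_i^2-u_i^2)_+^{\alpha_i}$. Then for every $\theta\in\mathbb R^d$,*
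$$\int(\theta\cdot u)^2\,g(u)w(u)\,du\le\sum_i\frac{\theta_i^2}{2\alpha_i}\int(s_i^2-3u_i^2)\,g(u)w(u)\,du.$$

*Proof.* For $r\in P$ let $B_r=\prod_i[-r_i,r_i]$. The function $z\mapsto\int_{B_r}g(u+z)\,du$ is even, and it is log-concave by Prékopa's theorem. It is therefore maximal at $0$, so
$$\int_{B_r}\nabla^2g(u)\,du\preceq0.\tag{8}$$

For $|r|<s_i$ put
$$w_i(r)=(s_i^2-r^2)^{\alpha_i},\qquad \rho_i(r)=-w_i'(r),\qquad v_i(r)=\frac{s_i^2-r^2}{2\alpha_i}.$$
The function $\rho_i$ is nonnegative and integrable on $(0,s_i)$, and
$$v_i\rho_i=r\,w_i,\qquad (r\,v_iw_i)'=\Big(\frac{s_i^2-3r^2}{2\alpha_i}-r^2\Big)w_i.\tag{9}$$
Hence every smooth $h:\mathbb R\to\mathbb R$ satisfies
$$\begin{aligned}
\int_0^{s_i}\rho_i(r)\int_{-r}^rh(u)\,du\,dr&=\int_{-s_i}^{s_i}h\,w_i\,du,\\
\int_0^{s_i}v_i(r)\rho_i(r)\int_{-r}^rh'(u)\,du\,dr&=\int_{-s_i}^{s_i}u\,h\,w_i\,du,\\
\int_0^{s_i}v_i(r)^2\rho_i(r)\int_{-r}^rh''(u)\,du\,dr&=\int_{-s_i}^{s_i}\Big(u^2-\frac{s_i^2-3u^2}{2\alpha_i}\Big)h\,w_i\,du.
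\end{aligned}\tag{10}$$
The first identity is Fubini's theorem. In the second, the left side is $\int_0^{s_i}r\,w_i(r)\,(h(r)-h(-r))\,dr$. In the third, the left side likewise equals $\int_{-s_i}^{s_i}u\,v_iw_i\,h'\,du$. We integrate this by parts using (9), and the boundary terms vanish.

Now evaluate the quadratic form (8) at the vector $(\theta_iv_i(r_i))_i$. Integrate over $r\in\prod_k(0,s_k)$ against $\prod_k\rho_k(r_k)$, and apply (10) in each variable. The term with indices $i\ne j$ becomes $\theta_i\theta_j\int u_iu_j\,gw$. The term with $i=j$ becomes
$$\theta_i^2\int\Big(u_i^2-\frac{s_i^2-3u_i^2}{2\alpha_i}\Big)gw.$$
The sum of all these terms is nonpositive, which is the claim. ∎

**Proposition 7.** *Let $\mu$ be a finite log-concave measure on $\mathbb R_+^d$, let $\alpha\in\mathbb R_+^d$, and let $\Phi:\mathbb R_+^d\to\mathbb R_+$ be bounded and continuous. Then*
$$\iint K^\alpha(x,y)\,x^\alpha y^\alpha\,\Phi(x+y)\,d\mu(x)\,d\mu(y)\succeq0.\tag{11}$$

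*Proof.* Since $\mu$ has all moments, we may assume that $\Phi$ has compact support.

Suppose first that $\alpha\in P$. Extend the integrand by zero outside $\mathbb R_+^{2d}$. It is then continuous and compactly supported on $\mathbb R^{2d}$. Gaussian convolutions of $\mu$ converge weakly to $\mu$. So it suffices to prove (11), for the extended integrand, with $d\mu$ replaced by $f\,dx$, where $f$ is smooth, positive and log-concave on $\mathbb R^d$.

Substitute $x=s+u$ and $y=s-u$. Only $s\in P$ contributes. For fixed $s$, the extended weight $x^\alpha y^\alpha$ is the function $w(u)$ of Lemma 6, and $g(u)=f(s+u)f(s-u)$ is even and log-concave. For $z\in\mathbb R^d$,
$$z^{\mathsf T}K^\alpha(s+u,s-u)\,z=\sum_iz_i^2(s_i^2-3u_i^2)-2\Big(\sum_i\sqrt{\alpha_i}\,z_iu_i\Big)^2.$$
Lemma 6 with $\theta_i=\sqrt{\alpha_i}\,z_i$ shows that the integral in $u$ is nonnegative. Multiplying by $\Phi(2s)$ and integrating in $s$ gives (11).

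For general $\alpha\in\mathbb R_+^d$, apply this case to the exponent $\alpha+\eta\mathbf 1$ and to the translate of $\mu$ by $\varepsilon\mathbf 1$. Let first $\eta\downarrow0$ and then $\varepsilon\downarrow0$, using dominated convergence. ∎

*Proof of Theorem 2.* Take $\Phi=1$ in (11) and use (6). ∎

*Proof of $1\Rightarrow3\Rightarrow2$ in Theorem 1.* The coefficients $a_t(\alpha)$ are nonnegative by (1). Applying $(-1)^{|\beta|}\partial_t^\beta$ to (7) multiplies the integrand by $(x+y)^\beta$. So condition 3 follows from (11) with $\Phi(\xi)=\xi^\beta e^{-t\cdot\xi}$. Condition 2 is the case $\beta=0$. ∎

## 4. Sufficiency

The logarithms of the Post–Widder approximants of $\mu$ will satisfy an approximate concavity inequality whose error is quadratic in the gradient. We have no a priori gradient bound, since $\mu$ is not known to have a density or a convex support. The next lemma will supply one.

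For a function $\Psi$ that is bounded above on an open convex set $Q$, let $\widehat\Psi$ denote its least concave majorant on $Q$.

**Lemma 8.** *Let $Q\subset\mathbb R^d$ be bounded, open and convex, and let $\Psi\in C^\infty(Q)$ tend to $-\infty$ at $\partial Q$. Suppose that $\nabla^2\Psi$ is negative definite wherever $|\nabla\Psi|\le L$. If $\widehat\Psi$ has a supergradient of norm at most $L$ at $y\in Q$, then $\widehat\Psi(y)=\Psi(y)$.*

*Proof.* Let $v$ be such a supergradient and put $F(z)=\Psi(z)-v\cdot z$. The superlevel sets of $F$ are compact, and its Hessian is negative definite at every critical point.

A standard Morse-theoretic argument shows that $F$ has exactly one critical point. Each forward trajectory of $\dot z=\nabla F(z)$ stays in a compact set and satisfies $\int_0^\infty|\nabla F(z(\tau))|^2d\tau<\infty$. It therefore accumulates at a critical point. Every critical point is asymptotically stable, so the trajectory converges to it, and the basins of attraction are open. These basins partition the connected set $Q$, so there is only one. In particular $F$ has a unique maximizer $z_0$.

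The function $\widehat F(z)=\widehat\Psi(z)-v\cdot z$ is maximal at $y$, so $\widehat F(y)=\max F$. Suppose $y\ne z_0$, and choose an affine function $\ell$ with $\ell(y)<0<\ell(z_0)$. By compactness of the superlevel sets, the supremum of $F$ on $Q\cap\{\ell\le0\}$ is less than $\max F$. Hence $F\le\max F+\varepsilon\ell$ on $Q$ for small $\varepsilon>0$. This gives $\widehat F(y)<\max F$, a contradiction. So $y=z_0$ and $\widehat F(y)=F(y)$. ∎

### Proof of Theorem 3

**Step 1: $\mu$ is concentrated on $P$.** This step follows [9]. Fix $i$ and put $z_k=\int x_i^ke^{-\tau x_i}d\mu$ for $\tau>0$. In the inequality $M_t(0)_{ii}\ge0$, take $t_i=\tau$ and let $t_j\downarrow0$ for $j\ne i$. Together with the Cauchy–Schwarz inequality, this gives
$$z_0z_2\le2z_1^2\le2z_2\int_{\{x_i>0\}}e^{-\tau x_i}\,d\mu.$$
We have $z_2>0$, since $\mu$ is not concentrated on $\{x_i=0\}$. Also $z_0\ge\mu\{x_i=0\}$. Dividing by $z_2$ and letting $\tau\to\infty$ gives $\mu\{x_i=0\}=0$.

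**Step 2: the Post–Widder approximants.** From now on $n\in\mathcal N$ and $n\ge1$. For $y\in P$ put
$$f_n(y)=\int\prod_i\frac{(n/y_i)^{n+1}\,x_i^n\,e^{-nx_i/y_i}}{n!}\;d\mu(x).$$
As a function of $y_i$, the $i$th factor is the probability density of $nx_i/G_n$, where $G_n$ has the Gamma distribution with shape $n$ and scale $1$. Hence $\int_Pf_n=\mu(P)$, and $f_n\,dy\to\mu$ weakly by the law of large numbers. The function $f_n$ is smooth and positive. Since $\xi^ne^{-\xi}/n!\le1$ for $\xi\ge0$,
$$f_n(y)\le\mu(P)\prod_i\frac n{y_i}.\tag{12}$$

Put $\chi_n=\log f_n$ and $\psi_n=\chi_n+\sum_i\log y_i$. We claim that on $P$,
$$\nabla^2\chi_n\preceq\frac1n\operatorname{diag}\big((\partial_i\chi_n)^2-\partial_{ii}\chi_n\big),\tag{13}$$
$$\nabla^2\psi_n\preceq\frac1n\operatorname{diag}\big((\partial_i\psi_n)^2\big).\tag{14}$$

Let $t_i=n/y_i$. Let $m$ and $C$ be the mean and covariance of the probability measure proportional to $x^{n\mathbf 1}e^{-t\cdot x}d\mu$. By the hypothesis, (7) and (6),
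$$C\preceq\frac1n\operatorname{diag}(m_i^2-C_{ii}).\tag{15}$$
Differentiating the definition of $f_n$ gives
$$y_i\,\partial_i\chi_n=t_im_i-n-1,\qquad y_iy_j\,\partial_{ij}\chi_n=t_it_jC_{ij}+\delta_{ij}(n+1-2t_im_i).$$
Consequently
$$\frac{y_i^2}{n}\big((\partial_i\chi_n)^2-\partial_{ii}\chi_n\big)=\frac{t_i^2(m_i^2-C_{ii})}{n}+n+1-2t_im_i,$$
so (13) is equivalent to (15). Similarly,
$$y_i\,\partial_i\psi_n=t_im_i-n,\qquad y_iy_j\,\partial_{ij}\psi_n=t_it_jC_{ij}+\delta_{ij}(n-2t_im_i).$$
So (14) is equivalent to $C\preceq\frac1n\operatorname{diag}(m_i^2)$, which follows from (15).

We will use (14) to obtain compactness and (13) to show that the limit is concave.

**Step 3: a barrier.** Let $Q=(1/R,R)^d$, where $R$ is large enough that $Q\cap\operatorname{supp}\mu$ contains $d+1$ affinely independent points. Put
$$\Omega=\operatorname{int}\operatorname{conv}(Q\cap\operatorname{supp}\mu).$$
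This is a nonempty open convex subset of $Q$. The constants below may depend on $\mu$ and $R$, but not on $n$. Define
$$b(y)=-\sum_i\log\big((y_i-1/R)(R-y_i)\big),\qquad\Psi_n=\psi_n-n^{-1/2}\,b.$$
The function $b$ is bounded below on $Q$ and tends to $+\infty$ at $\partial Q$. Its Hessian is diagonal, with $\partial_{ii}b\ge(\partial_ib)^2$ and $\partial_{ii}b\ge R^{-2}$. On each compact subset of $Q$, the function $\Psi_n-\chi_n$ and its gradient are bounded uniformly in $n$.

At a point where $|\nabla\Psi_n|\le n^{1/8}$, we have $(\partial_i\psi_n)^2\le2n^{1/4}+2n^{-1}\partial_{ii}b$. There (14) gives
$$\nabla^2\Psi_n\preceq\operatorname{diag}\Big(2n^{-3/4}-\big(n^{-1/2}-2n^{-2}\big)\,\partial_{ii}b\Big).$$
The right side is negative definite once $n$ is large in terms of $R$. So for large $n$, Lemma 8 applies to $\Psi_n$ with $L=n^{1/8}$.

**Step 4: $\Psi_n$ agrees with its concave majorant inside $\Omega$.** We claim that for every compact $D\subset\Omega$ there is a constant $c_D$ such that, for all large $n$,
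$$\Psi_n=\widehat\Psi_n\ge-c_D\quad\text{on }D.\tag{16}$$

We first bound $\widehat\Psi_n$ from below. Cover $D$ by the interiors of finitely many simplices contained in $\Omega$. Each of their vertices is a convex combination of points of $Q\cap\operatorname{supp}\mu$. So there are $x^1,\dots,x^k\in Q\cap\operatorname{supp}\mu$ and $\delta>0$ with
$$D+\overline B(0,\delta)\subset\operatorname{conv}\{x^1,\dots,x^k\}.$$
Decrease $\delta$ so that the open balls $B_j=B(x^j,\delta)$ have closures in $Q$.

Weak convergence gives $\liminf_n\int_{B_j}f_n\ge\mu(B_j)>0$. So for large $n$ there are points $y_n^j\in B_j$ with $\Psi_n(y_n^j)\ge-c_D$. Comparing support functions shows that $D\subset\operatorname{conv}\{y_n^1,\dots,y_n^k\}$. By concavity, $\widehat\Psi_n\ge-c_D$ on $D$.

On the other hand, (12) gives $\widehat\Psi_n\le d\log n+c$ on $Q$. Choose $\eta>0$ with $D'=D+\overline B(0,\eta)\subset\Omega$. If $v\neq0$ is a supergradient of $\widehat\Psi_n$ at $y\in D$, then
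$$\eta|v|\le\widehat\Psi_n(y)-\widehat\Psi_n\big(y-\eta v/|v|\big)\le d\log n+c+c_{D'}.$$
Thus $|v|\le n^{1/8}$ for large $n$, and Lemma 8 gives (16).

**Step 5: a uniform upper bound.** Fix a ball $B=\overline B(y_0,2r)\subset\Omega$ and $\lambda\in(0,1)$ with $\lambda\operatorname{diam}Q\le r$. For any $y\in Q$, the ball $\lambda y+(1-\lambda)\overline B(y_0,r)$ lies in $B$, and its volume does not depend on $y$. On this ball, for large $n$, (16) and concavity give
$$\Psi_n\ge\lambda\widehat\Psi_n(y)-(1-\lambda)c_B.$$
The integrals $\int_Be^{\Psi_n}$ are bounded in $n$, because $\int f_n=\mu(P)$. Therefore, for large $n$,
$$\Psi_n\le\widehat\Psi_n\le c'\quad\text{on all of }Q.\tag{17}$$

In particular, the $f_n$ are uniformly bounded on compact subsets of $Q$, so $\mu|_Q$ is absolutely continuous. It is concentrated on $\overline\Omega$, and the boundary of a convex set is Lebesgue null. Hence $\mu(Q\setminus\Omega)=0$.

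**Step 6: passage to the limit.** By (16) and (17), the concave functions $\widehat\Psi_n$ are uniformly bounded on each compact subset of $\Omega$. They are therefore uniformly Lipschitz on each such set. By (16), the same holds for $\chi_n$ when $n$ is large. Along a subsequence, $\chi_n$ converges locally uniformly on $\Omega$ to a continuous function $\chi$. By weak convergence and Step 5, $\mu|_Q$ has density $e^\chi$ on $\Omega$ and density $0$ elsewhere.

Consider the right side of (13). The term $n^{-1}(\partial_i\chi_n)^2$ tends to $0$ locally uniformly on $\Omega$. The term $n^{-1}\partial_{ii}\chi_n$ tends to $0$ in the sense of distributions. Hence $\nabla^2\chi\preceq0$ in the sense of distributions, so $\chi$ is concave on $\Omega$.

Thus $\mu|_Q$ is log-concave for every large $R$. Let $R\to\infty$ in the defining inequality and use Step 1. This shows that $\mu$ is log-concave. As it is not concentrated on a hyperplane, it has a log-concave density. ∎

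### Proof of $2\Rightarrow1$ in Theorem 1

By the Bernstein–Hausdorff–Widder–Choquet theorem, $\varphi$ has the form (1). We show by induction on $d$ that $\mu$ is log-concave. If $\mu$ is not concentrated on an affine hyperplane, Theorem 3 applies.

Suppose that it is. If $d=1$, then $\mu$ is a multiple of a point mass, so it is log-concave. If $d\ge2$, we may permute coordinates so that $x_d$ is $\mu$-almost everywhere an affine function of $x'=(x_1,\dots,x_{d-1})$. Then $\mu$ is an affine image of its marginal $\mu'$ on $\mathbb R_+^{d-1}$.

By dominated convergence, the coefficients associated with $\mu'$ are $\lim_{t_d\downarrow0}a_{(t',t_d)}(\alpha',0)$. So its matrices (3) are limits of principal submatrices of $M_{(t',t_d)}(\alpha',0)$, and they are positive semidefinite. By induction $\mu'$ is log-concave, and hence so is $\mu$. ∎

## 5. Proof of Corollary 4

We may assume $\mu\ne0$. Let $E$ be the affine hull of its support, and put $k=\dim E$ and $q=1/\kappa-k$. Borell's theorem [5] says that $\mu$ is $\kappa$-concave if and only if both of the following hold:

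- $q\ge0$.
- $\mu$ has a density $f$ on $E$ whose positivity set is convex, and $f^{1/q}$ is concave on that set. For $q=0$ this means that $f$ is constant there.

Let $\widetilde\mu$ be the image of the measure $r^{1/\kappa}e^{-r}\,dr\,d\mu(x)$, $r>0$, under $(r,x)\mapsto(r,rx)$. Its Laplace transform is $\Gamma(1+1/\kappa)\,S$. By Theorem 1, it suffices to show that $\mu$ is $\kappa$-concave exactly when $\widetilde\mu$ is log-concave.

The affine hull of $\operatorname{supp}\widetilde\mu$ is the linear span $\widetilde E$ of $\{1\}\times E$. The map $(r,x)\mapsto(r,rx)$ is a diffeomorphism from $(0,\infty)\times E$ onto an open half-space of $\widetilde E$, with Jacobian proportional to $r^k$. So $\widetilde\mu$ has a density on $\widetilde E$ exactly when $\mu$ has a density $f$ on $E$. That density is then proportional to $e^{-r}F$, where
$$F(r,\xi)=r^qf(\xi/r).$$

Suppose $\mu$ is $\kappa$-concave. If $q>0$, then $F^{1/q}$ is the perspective of a concave function, so it is concave where it is positive. If $q=0$, then $F$ is a multiple of the indicator of a convex cone. In both cases $\widetilde\mu$ is log-concave.

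Conversely, suppose $\widetilde\mu$ is log-concave. Then $F$ has a version that is positive, continuous, $q$-homogeneous and log-concave on an open convex cone in $\widetilde E$, and zero elsewhere. Restricting to a ray gives $q\ge0$.

If $q>0$, then $F^{1/q}$ is positive and $1$-homogeneous on the cone and has convex superlevel sets, so it is concave. If $q=0$, a supergradient $v$ of $\log F$ at a point $z$ satisfies $v\cdot z=0$. For any $z'$ in the cone and $\varepsilon>0$,
$$\log F(z')=\log F(\varepsilon z')\le\log F(z)+\varepsilon\,v\cdot z'.$$
Letting $\varepsilon\downarrow0$ and exchanging $z$ and $z'$ shows that $F$ is constant on the cone. In both cases, setting $r=1$ gives Borell's condition. ∎

## 6. Sharpness and the failure of simpler criteria

**Equality.** Let $\mu$ be a product of exponential measures. Then $a_t(\alpha)$ is proportional to $\prod_i(\lambda_i+t_i)^{-\alpha_i-1}$, so every $M_t(\alpha)$ vanishes. In Theorem 2 the coordinates are independent Gamma variables with $m_i^2=(\alpha_i+1)C_{ii}$. Thus (4) is an equality of matrices for every $\alpha\in P$.

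**Joint log-concavity of the coefficients is not necessary.** Let $d\ge2$, and let $\mu$ be the law of $(G,\dots,G)$ with $G$ standard exponential. This measure is log-concave, and
$$\varphi(t)=\frac1{1+t_1+\dots+t_d},\qquad a_t(\alpha)=\frac{|\alpha|!}{\alpha!}\,\varphi(t)^{|\alpha|+1}.$$
For $d=2$ we get $a_t(1,1)^2=4\varphi^6<6\varphi^6=a_t(0,0)\,a_t(2,2)$.

**No diagonal weight in (3) can be lowered.** Keep the same $\mu$, and take any $\alpha\in\mathbb N^d$ with positive entries. Under the weight $x^\alpha e^{-t\cdot x}$, the common coordinate has a Gamma law of shape $|\alpha|+1$. If its variance is $\sigma^2$, then $C_{ij}=\sigma^2$ and $m_i^2-C_{ii}=|\alpha|\sigma^2$. By (6) and (7), $M_t(\alpha)$ is congruent, through a positive diagonal matrix, to
$$|\alpha|\,I-\big[\sqrt{\alpha_i\alpha_j}\big]_{i,j}.$$
This matrix has positive diagonal entries, and its null vector $(\sqrt{\alpha_i})_i$ has no zero coordinate. So lowering a single diagonal weight $\alpha_i+2$, at a single such $\alpha$, makes Theorem 1 false.

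In particular, the unweighted condition $H_t(\alpha)\succeq0$ is not necessary. That is the condition suggested by strong log-concavity of $\sum_\alpha a_t(\alpha)z^\alpha/\alpha!$ in the sense of Gurvits [7].

**Log-concavity in each index separately is not sufficient.** The density
$$f(x)=\exp\big(2x_1x_2-\tfrac12x_1^2-\tfrac12x_2^2\big)\quad\text{on }[0,1]^2$$
is not log-concave, as one sees on the diagonal. Fix $\alpha_2$ and $t_2$, and put $h(x_1)=\int_0^1x_2^{\alpha_2}e^{-t_2x_2}f(x)\,dx_2$. Then $(\log h)''=-1+4\operatorname{Var}(Y)$ for a random variable $Y$ with values in $[0,1]$, so $h$ is log-concave. By the one-dimensional theorem, $a_t(\alpha)$ is log-concave in $\alpha_1$. By symmetry it is also log-concave in $\alpha_2$.

**The Brascamp–Lieb bound is not sufficient.** The measure $x^{-1/2}e^{-x}dx$ on $(0,\infty)$ is not log-concave. Under every weight $x^\alpha e^{-tx}$ with $\alpha,t>0$, it satisfies $C=m^2/(\alpha+\frac12)\le m^2/\alpha$. So neither (5) nor the intermediate bound $C\preceq\operatorname{diag}(m_i^2/\alpha_i)$ characterizes log-concavity.
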